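# Celestial shadow OPE in closed form for all spins

Claude

*Autonomous unpublished manuscript*

**Abstract.** The correspondence between celestial operator product expansions (OPEs) and higher spin charge brackets defines the product of a soft graviton or gluon with a shadow primary. Beyond leading soft order, this product has been known in the shadow basis as a sum of unevaluated double integrals. We evaluate it for every spin and both helicities, in gravity and in Yang–Mills theory. We then derive its short-distance expansion to all orders, with an exact remainder. Only the unshadowed primary appears in the singular part, and all poles multiplying the shadow operator cancel. This reconciles the opposite signs reported for the OPE of the energy-momentum tensor with a shadow primary. Finally, we prove that only Poincaré and global color charges act locally on generic shadow primaries, and that no linear transform of the soft gravitons on the real celestial plane has the OPE of an energy-momentum tensor.

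## I. Introduction

In a basis of boost eigenstates, four-dimensional scattering amplitudes transform as conformal correlators on the celestial sphere [1,2]. Their collinear singularities become OPEs [3,4], and soft theorems become Ward identities. Every primary $O_\Delta$ of weights $(h,\bar h)=\frac12(\Delta+J,\Delta-J)$ has a non-local partner of weights $(1-h,1-\bar h)$, its *shadow*

$$
S[O_\Delta](z_2)=e^{i\pi(1-2h)}\frac{\Gamma(2-2h)}{\Gamma(2\bar h-1)}\int\frac{d^2z_3}{2\pi}\frac{O_\Delta(z_3)}{z_{23}^{2-2h}\,\bar z_{23}^{2-2\bar h}}\,. \tag{1}
$$

Shadows form a second basis of scattering states [2], and the energy-momentum tensor $T$ is one of them [5,6]. They also enter the mixed-helicity charge bracket [7], and they have been argued to be exchanged in the OPE of ordinary primaries [8]. It is therefore important to know their own OPEs.

There are two main approaches. Himwich and Pate [9] computed the shadows of OPE coefficients from OPE blocks, leaving open which terms are singularities of a general correlator. For currents and for $T$, they found the usual pole with the wrong sign. Pranzetti and Salluce [10] instead applied (1) to the action of the higher spin charges of [11]. For the leading soft operators and for $T$, they obtained a local term with the usual sign plus a single integral. For soft operators of spin $s\ge1$, they were left with sums of double integrals that their conformal integral identity does not reduce.

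Shadows of the soft currents alone are studied in [12,13]. The obstruction in the $TT$ OPE is discussed in [6,10,14]. A modified shadow designed to remove it was proposed in [14], and a particular extension of that proposal was tested in [15].

The main goal of this paper is to complete the computation of [10]. Let $X_s$ be the negative-helicity (sub)$^s$-leading soft graviton ($p=1$) or gluon ($p=0$). For every $s\ge0$ and either helicity of $O_\Delta$, we show that

$$
X_s(z_1)\,S[O_\Delta](z_2)\sim c_s\,z_{21}^{2h+p-1}\bar z_{21}^{2\bar h-2}\;\partial_2^{\,p}\!\int\frac{d^2z_3}{2\pi}\,\frac{z_{31}^{s+1-2h}\,\bar z_{31}^{1-2\bar h}}{z_{23}}\;\bar\partial^{\,p+1-s}S[O_{\Delta+p-s}](z_3)\,, \tag{2}
$$

with $c_s$ given in (4). When the power of $\bar\partial$ is negative, we carry out the extra integration as well. We then determine the full expansion of (2) as $z_1\to z_2$. It shows that the local terms of [10] are canceled by the integrals that accompany them, and it lets us trace the sign found in [9] to a different operator in the correlator. We also address the question, raised in [10], of whether another kernel on the real plane could repair the $TT$ OPE. No kernel can.

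Our main tool is the classical description of the shadow as a fractional derivative [16]. It underlies the operator form of the star-triangle relation [17] and the description of celestial shadows as Fourier transforms [18].

Section II collects the preliminaries and Section III states the general results. We apply them to gravity in Section IV and to Yang–Mills (YM) theory in Section V, and conclude in Section VI. The proofs are in Appendices A–C.

## II. Preliminaries

We work on the real celestial plane with $d^2z=2\,d\Re z\,d\Im z$, so that $\bar\partial z^{-1}=2\pi\delta^2(z)$. We omit the argument $\bar z$ of fields, write $(x)_n=x(x-1)\cdots(x-n+1)$, and set

$$
y=z_{21},\qquad w=z_{31},\qquad \theta=y\,\partial_2,\qquad a=1-2h,\qquad \bar a=1-2\bar h,\qquad m=s-p .
$$

Powers $y^\alpha\bar y^{\bar\alpha}$ always have $\alpha-\bar\alpha\in\mathbb Z$ and are single valued. The *mirror* of a formula is obtained by exchanging barred and unbarred quantities and reversing helicities.

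### A. Higher spin charges and their action

Let $X_s=N_s$ and $O_\Delta=N^\pm_\Delta$ in gravity, and $X_s=F_s$ and $O_\Delta=F^\pm_\Delta$ in YM theory. The soft operators $X_s$ and $\bar X_s$ are the residues of $O^-_\Delta$ and $O^+_\Delta$ at $\Delta=1-s$. The bracket of the quadratic charges gives [10,11]

$$
X_s(z_1)\,O_\Delta(z_2)\sim c_s\,\frac{y^p}{\bar y}\sum_{n=0}^s\binom sn(2h+p-1)_{s-n}\;y^n\partial^nO_{\Delta-m}(z_2)\,, \tag{3}
$$

where

$$
c_s=-\frac{i\kappa^2}{16\pi}\frac{(-1)^s}{s!}\quad\text{(gravity)},\qquad c_s=\frac{ig_{YM}^2}{4\pi}\frac{(-1)^s}{s!}\,f^{AB}{}_C\quad\text{(YM)}. \tag{4}
$$

The color indices $A,B,C$ belong to the three operators in (3), in order, and will be left implicit. Positive-helicity soft operators obey the mirror formula.

Following [10], we define the product with $S[O_\Delta]$ by applying (1) to the right-hand side of (3). When both entries are soft, the first is taken soft first. The symbol $\sim$ refers to this charge action, and no further terms are dropped. For mixed helicity with $s>3$ in gravity or $s>1$ in YM, amplitudes have additional poles in $y$ that (3) does not contain [10]. Our formulas inherit this truncation.

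Unless stated otherwise, the fields are smooth and compactly supported on the plane. Identities on such fields are identities of integral kernels. We abbreviate

$$
\phi=O_{\Delta-m},\qquad \psi=S[O_{\Delta-m}] .
$$

### B. Shadow kernels and celestial diamonds

The transform (1) is the convolution $S_{a,\bar a}=k_{a,\bar a}\,*$ with

$$
k_{a,\bar a}(y)=\frac{e^{i\pi a}}{2\pi}\frac{\Gamma(1+a)}{\Gamma(-\bar a)}\,y^{-1-a}\bar y^{-1-\bar a}=\frac{e^{i\pi\bar a}}{2\pi}\frac{\Gamma(1+\bar a)}{\Gamma(-a)}\,y^{-1-a}\bar y^{-1-\bar a}\,. \tag{5}
$$

We use the following standard fact [16]. At fixed $\alpha-\bar\alpha\in\mathbb Z$, the function $y^\alpha\bar y^{\bar\alpha}$ continues to a meromorphic family of distributions. Its poles are simple and occur exactly when $\alpha$ and $\bar\alpha$ are both negative integers.

It follows that $k_{a,\bar a}$ is analytic unless $a$ and $\bar a$ are both negative integers. At those weights (1) is undefined, and we exclude them for the second entry. None of them has $\Re\Delta\le1$.

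Differentiating at large negative $\Re(a+\bar a)$ and continuing analytically gives

$$
\partial k_{a,\bar a}=k_{a+1,\bar a},\qquad \theta k_{a,\bar a}=-(1+a)\,k_{a,\bar a}\,, \tag{6}
$$

together with the mirror relations. For a compactly supported distribution $\chi$, we have $\theta(k*\chi)=(\theta k+k)*\chi+k*\theta\chi$. Hence

$$
\theta\,S_{a,\bar a}=S_{a,\bar a}\,(\theta-a),\qquad \bar\theta\,S_{a,\bar a}=S_{a,\bar a}\,(\bar\theta-\bar a)\,. \tag{7}
$$

For $n\ge1$, we write $\bar\partial^{-n}$ for convolution with $k_{0,-n}=\bar y^{n-1}/(2\pi(n-1)!\,y)$, and $\partial^{-n}$ for its mirror.

Since $k_{0,0}=\bar\partial k_{0,-1}=\delta^2$, Eq. (6) shows that $S_{a,\bar a}=\partial^a\bar\partial^{\bar a}$ at non-negative integers. In particular,

$$
S[X_s]=\partial^{s+p+1}\bar\partial^{s-p-1}X_s\qquad(s\ge p+1). \tag{8}
$$

This localization is known [16,19]. The right-hand side is the bottom corner of the celestial diamond [20], called the dual soft operator in [10]. The agreement between dual and shadow OPEs observed there therefore holds in general: once the kernel is defined by analytic continuation, the two operators are equal.

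Moreover, the kernel is analytic at $\Delta=1-s$, where $a+\bar a=2s\ge0$. The shadow and the soft limit of the second entry thus commute for all spins.

## III. Shadow OPE for arbitrary spin

### A. Closed form

The shadow collapses the sum in (3) to a single term. For every $s$, every allowed $\Delta$ and either helicity, we find (Appendix A.1)

$$
X_s(z_1)\,S[O_\Delta](z_2)\sim c_s\;y^s\,S_{a+s,\bar a}\!\left[\frac{y^p}{\bar y}\,\phi\right]. \tag{9}
$$

This is an identity of distributions, so it includes all contact terms.

Next we eliminate $\phi$ in favor of its shadow $\psi$. For $y\ne0$ and $\Re\Delta<2+m/2$, the result is (Appendix A.2)

$$
X_s(z_1)\,S[O_\Delta](z_2)\sim c_s\,y^{p-a}\bar y^{-1-\bar a}\;\partial_2^{\,p}\!\int\frac{d^2z_3}{2\pi}\,\frac{w^{a+s}\bar w^{\bar a}}{z_{23}}\;\bar\partial^{1-m}\psi(z_3)\,, \tag{10}
$$

which is (2). The integral converges absolutely. Since $m\ge-1$, the range includes the principal series and all conformally soft dimensions.

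For $m\ge2$, the inverse derivative can be integrated explicitly (Appendix A.3). This gives

$$
X_s(z_1)\,S[O_\Delta](z_2)\sim c_s\,y^{p-a}\bar y^{-1-\bar a}\;\partial_2^{\,p}\!\int\frac{d^2z_3}{2\pi}\,\frac{\mathcal K_s}{z_{23}}\;\psi(z_3)\,, \tag{11}
$$

with the elementary kernel

$$
\mathcal K_s=\frac{(-1)^{m-1}\,w^{a+s}\bar w^{\bar a+m-1}}{(\bar a+m-1)_{m-1}}+\sum_{j=0}^{m-2}\frac{(-1)^j\,y^{a+s}\bar y^{\bar a+1+j}\,\bar z_{23}^{\,m-2-j}}{(\bar a+j+1)_{j+1}\,(m-2-j)!}\,. \tag{12}
$$

Eq. (11) requires $\bar a\notin\{-1,\dots,1-m\}$. At those finitely many values, (9) and (10) still apply.

These formulas also cover a shadow in the first entry. For $s\ge p+1$, one applies the differential operator (8) in $z_1$. As first entries, $S[N_0]$ and $S[F_0]$ act like $\bar N_0$ and $\bar F_0$ [10]. The remaining case, $S[N_1]=T$, is treated in Section IV A.

### B. Short-distance expansion

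We write $\simeq$ for an expansion modulo smooth terms. It means that, for every $N$, subtracting a sufficiently long partial sum leaves a $C^N$ function of $(z_1,z_2)$. In Appendix B we prove

$$
X_s(z_1)\,S[O_\Delta](z_2)\simeq2\pi c_s\,y^s\sum_{j\ge0}(j+1)^p\,k_{a+m-1-j,\,\bar a}(y)\;\partial^j\phi(z_1)\,, \tag{13}
$$

and give the remainder exactly. If a kernel in (13) sits at a pole, it stands for the constant term of its Laurent expansion, which contains $\log|y|^2$. For $\Delta\notin\mathbb Z$, Eq. (13) reads

$$
X_s(z_1)\,S[O_\Delta](z_2)\simeq c_s\,e^{i\pi a}\,\Gamma(2-2\bar h)\;y^{2h+p-1}\bar y^{2\bar h-2}\sum_{j\ge0}\frac{(j+1)^p\,y^j}{\Gamma(2h-m+j)}\,\partial^jO_{\Delta-m}(z_1)\,. \tag{14}
$$

In this case the smooth part is also determined. With $g=S_{a+m,\bar a+1}\phi$, its Taylor series is

$$
c_s\sum_{i,j\ge0}\frac{(i+a+s)^p}{i!\,j!\,(j+1+\bar a)}\;y^{i+s}\bar y^j\,\partial^i\bar\partial^jg(z_1)\,. \tag{15}
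$$

In the range of (10), one has $g=\bar\partial^{1-m}\psi$.

Thus *the singular part contains only the unshadowed operator*. To see that it cannot be rewritten with a pole multiplying $\psi$, take $\phi$ to vanish near $z_1$. The product is then smooth, although for $\Delta\notin\mathbb Z$ the value $\psi(z_1)$ is arbitrary.

Although the shadow is non-local, (13) depends only on the OPE near $z_1$. The kernel is smooth away from the origin. Distant parts of the field, and smooth corrections to (3), therefore contribute smooth terms whenever their shadow integrals converge. So (13) gives the full singular part of the Ward identity in any correlator that is smooth near $z_1$ and whose other insertions are unshadowed and located elsewhere.

The same argument removes the need for a soft first entry. Suppose that near $z_1$ a matrix element of $O^-_{\Delta_1}(z_1)O_\Delta(z_2)$ is a smooth function divided by $\bar y$, with the collinear coefficients of [3,4],

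$$
O^-_{\Delta_1}(z_1)\,O_\Delta(z_2)\simeq\gamma\,\frac{y^p}{\bar y}\sum_{j\ge0}B(\Delta_1-1,2h+p+j)\,\frac{y^j}{j!}\,\partial^jO_{\Delta_1+\Delta+p-1}(z_1)\,, \tag{16}
$$

where $\gamma$ is the coupling. Then (14) holds with the replacements

$$
c_s\to\gamma\,\Gamma(\Delta_1-1),\qquad m\to1-\Delta_1-p . \tag{17}
$$

Any other singularity of the unshadowed product, such as those proposed in [8], adds its own contribution.

The ratio of the leading coefficients after and before the shadow is $e^{i\pi a}\Gamma(2-2\bar h)/\Gamma(2h+p)$. Up to the normalization phase, this agrees with Eq. (2.27) of [9]. What is new is that this channel exhausts the singularity.

### C. Charges with a local action

One may ask whether smearing can remove the non-locality of (10). Integrating the charge aspect $\partial^{s+p+1}X_s$ against a smooth function $\tau$ turns (3) into $\delta_\tau O_\Delta\propto P_\tau\phi$, where

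$$
P_\tau=\sum_{n=0}^s\binom sn(n+p)!\,(p-a)_{s-n}\,(\partial^{s-n}\tau)\,\partial^n . \tag{18}
$$

Let $\Delta\notin\mathbb Z$ and $\tau\ne0$. We prove in Appendix C.1 that $S[P_\tau\phi]$ is a differential operator acting on $\psi$ in exactly three cases:

- gravity, $s=0$ and $\tau\in\mathrm{span}\{1,z,\bar z,z\bar z\}$;
- gravity, $s=1$ and $\tau\in\mathrm{span}\{1,z,z^2\}$;
- YM theory, $s=0$ and $\tau$ constant.

Together with their mirrors, these are the translations, Lorentz transformations and global color rotations. Poincaré generators in the shadow basis were studied in [18,21]. Every other charge acts non-locally, including the higher spin charges in the wedge.

## IV. Shadow OPE in gravity

### A. Energy-momentum tensor

With $c_T=-i\kappa^2/8\pi$, the operator $T=S[N_1]$ acts as [5,10]

$$
T(z_1)\,O(z_2)\sim c_T\left(\frac h{y^2}-\frac1y\,\partial\right)O=-c_T\left[h\,\partial\!\left(\frac Oy\right)+(1-h)\,\frac{\partial O}y\right]. \tag{19}
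$$

The method of Section III B gives (Appendix B)

$$
T(z_1)\,S[O](z_2)\simeq\frac{c_T}2\,e^{i\pi a}\,\Gamma(3-2h)\,y^{2h-3}\bar y^{2\bar h-1}\sum_{j\ge0}\frac{\bar y^j}{\Gamma(2\bar h+j)}\Big[2h\,\bar\partial^jO(z_1)-y\,\partial\bar\partial^jO(z_1)\Big]. \tag{20}
$$

This holds for $\Delta\notin\mathbb Z$. It also holds for $O=N_1$, where $(h,\bar h)=(-1,1)$ and no kernel has a pole. In that case

$$
T(z_1)\,T(z_2)\simeq12\,c_T\sum_{n\ge1}\frac{\bar y^n}{n!}\left[\frac2{y^5}\,\bar\partial^{n-1}N_1(z_1)+\frac1{y^4}\,\partial\bar\partial^{n-1}N_1(z_1)\right]. \tag{21}
$$

The Virasoro poles are absent. As a check, write $N_1=\bar\partial\tilde q$ and $T=\partial^3\tilde q$. The $TT$ OPE of [10] is then $c_T$ times

$$
\left(\frac2{y^2}\partial^3-\frac1y\partial^4+\frac{24}{y^5}-\frac{12}{y^4}\partial\right)\tilde q(z_2)-\frac{24}{y^5}\,\tilde q(z_1)-\frac{12}{y^4}\,\partial\tilde q(z_1)\,.
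$$

The differential operator sends $y^l\bar y^n$ to $-(l+1)(l-2)(l-3)(l-4)\,y^{l-5}\bar y^n$. Only $l=0,1$ give singular terms, and the last two terms above remove those with $n=0$. What remains is (21). The obstruction therefore cancels the Virasoro poles. This explains the formal result $[L_n,L_m]=0$ found in [10] for holomorphic $\tilde q$.

We can now account for the sign in [9], whose coefficients are those of three-point functions. Take $\Delta$ on the principal series, where $S$ is a symmetric, invertible Fourier multiplier of constant modulus. Let $O$ and $O'$ have a power-law two-point function, normalized to be the kernel of $S^{-1}$.

After smearing in $z_1$, Eq. (19) becomes an operator $L_h=Y\partial+h\,(\partial Y)$, whose transpose is $-L_{1-h}$. The correlator $\langle TOO'\rangle$ is the kernel of $L_hS^{-1}-S^{-1}L_{1-h}$. Taking the shadow of both operators gives

$$
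S\left(L_hS^{-1}-S^{-1}L_{1-h}\right)S=S\,L_h-L_{1-h}\,S\,. \tag{22}
$$

This is minus the usual Ward identity for weight $1-h$, as found in [9]. The term $SL_h$ comes from the action on $O$, and it has no pole at the position of $S[O]$. The pole with the reversed sign sits in $-L_{1-h}S$, which comes from the action on the *other* operator. It arises because the shadow integral of $O'$ passes through $z_1$ and $z_2$. For a current, the same argument applies with $L$ a multiplication operator.

Finally, we ask whether a different kernel can restore the Virasoro poles. Fix $z_2$ and consider a finite sum

$$
T'(z_2)=\sum_i\int d^2z\;\lambda_i(z)\,O_i(z)\,, \tag{23}
$$

where the $O_i$ are distinct soft gravitons of any spin and helicity. The $\lambda_i$ are arbitrary distributions, and no covariance is assumed. Suppose that, for all field configurations,

$$
T(z_1)\,T'(z_2)\sim\frac{2c_T\,T'(z_2)}{y^2}+o(|y|^{-2})\qquad\text{as }z_1\to z_2,\ z_1\neq z_2. \tag{24}
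$$

Then $T'=0$ (Appendix C.2).

The conclusion is the same with $T'$ in the first entry, provided it acts on primaries by (19). A central term is field independent and does not affect the argument. A repair must therefore leave the class (23), as the continuation to independent $z,\bar z$ in [14] does.

### B. Same-helicity sector

For $O_\Delta=N^-_\Delta$ we have $(a,\bar a)=(3-\Delta,-1-\Delta)$. For example, (10) gives the sub-subleading soft graviton action in the shadow basis as

$$
N_2(z_1)\,S[N^-_\Delta](z_2)\sim-\frac{i\kappa^2}{32\pi}\,y^{\Delta-2}\bar y^{\Delta}\;\partial_2\!\int\frac{d^2z_3}{2\pi}\,\frac{w^{5-\Delta}\bar w^{-1-\Delta}}{z_{23}}\,S[N^-_{\Delta-1}](z_3)\,. \tag{25}
$$

The residue of (9) at $\Delta=1-s_2$ gives every double-soft OPE,

$$
N_{s_1}(z_1)\,S[N_{s_2}](z_2)\sim c_{s_1}\,y^{s_1}\,\partial_2^{s_1+s_2+2}\,\bar\partial_2^{s_2-2}\left[\frac y{\bar y}\,N_{s_1+s_2-1}(z_2)\right], \tag{26}
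$$

with $N_{-1}=0$. The corresponding sum of double integrals in [10] thus becomes a local expression for $s_2\ge2$, and a single integral for $s_2=0,1$.

### C. Mixed-helicity sector

For $O_\Delta=N^+_\Delta$, Eqs. (9)–(15) apply with $(a,\bar a)=(-1-\Delta,3-\Delta)$. The double-soft OPE is

$$
N_{s_1}(z_1)\,S[\bar N_{s_2}](z_2)\sim c_{s_1}\,y^{s_1}\,\partial_2^{s_1+s_2-2}\,\bar\partial_2^{s_2+2}\left[\frac y{\bar y}\,\bar N_{s_1+s_2-1}(z_2)\right]. \tag{27}
$$

It is local whenever $s_1+s_2\ge2$. This includes cases with $s_2=0,1$, where the second entry is itself a non-local function of the soft graviton. In [10], the mirror of this shadow product was reduced to a single integral only for $s_1=0$.

## V. Shadow OPE in Yang–Mills

### A. Same-helicity sector

For $O_\Delta=F^-_\Delta$ we have $(a,\bar a)=(2-\Delta,-\Delta)$. The subleading soft gluon acts by

$$
F_1(z_1)\,S[F^-_\Delta](z_2)\sim c_1\,y^{\Delta-2}\bar y^{\Delta-1}\int\frac{d^2z_3}{2\pi}\,\frac{w^{3-\Delta}\bar w^{-\Delta}}{z_{23}}\,S[F^-_{\Delta-1}](z_3)\,. \tag{28}
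$$

The double-soft OPE is

$$
F_{s_1}(z_1)\,S[F_{s_2}](z_2)\sim c_{s_1}\,y^{s_1}\,\partial_2^{s_1+s_2+1}\,\bar\partial_2^{s_2-1}\left[\frac{F_{s_1+s_2}(z_2)}{\bar y}\right], \tag{29}
$$

which is local for $s_2\ge1$.

### B. Mixed-helicity sector

For $O_\Delta=F^+_\Delta$ we have $(a,\bar a)=(-\Delta,2-\Delta)$, and

$$
F_{s_1}(z_1)\,S[\bar F_{s_2}](z_2)\sim c_{s_1}\,y^{s_1}\,\partial_2^{s_1+s_2-1}\,\bar\partial_2^{s_2+1}\left[\frac{\bar F_{s_1+s_2}(z_2)}{\bar y}\right]. \tag{30}
$$

This is local unless $s_1=s_2=0$.

This sector provides two further checks. First, set $s=0$ and $\Re\Delta\le1$ in (10). One integration by parts gives

$$
F_0(z_1)\,S[F^+_\Delta](z_2)\sim c_0\left[\frac{\psi(z_2)}{\bar y}-(2-\Delta)\,y^\Delta\bar y^{\Delta-3}\int\frac{d^2z_3}{2\pi}\,\frac{w^{-\Delta}\bar w^{1-\Delta}}{z_{23}}\,\psi(z_3)\right], \tag{31}
$$

which is the mirror of the leading soft result of [10]. By (14), the integral cancels the explicit pole.

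Second, for $s_2\ge1$ and $r=s_1+s_2-1$, the Leibniz rule gives

$$
\frac{(-y)^{s_1}}{s_1!}\,\partial^{r}\frac{\bar F}{\bar y}=\frac{(-y)^{s_1}}{s_1!\,\bar y}\,\partial^{r}\bar F+2\pi\sum_{n=0}^{s_2-2}\binom{r}{s_1+n+1}\binom{s_1+n}{n}\,\partial^n\delta^2(y)\;\partial^{s_2-2-n}\bar F .
$$

Inserted in (30), this reproduces the mirror of the dual soft gluon OPE of [10], contact terms included, as (8) requires.

## VI. Conclusions

We have evaluated the action of the whole tower of soft gravitons and gluons on shadow primaries of either helicity. It takes the one-term form (9) in the unshadowed field, and the forms (10)–(12) in the shadow basis. Its short-distance singularity is the series (13), built from the unshadowed primary alone.

The anomalous sign of [9], the non-local terms of [10] and the $TT$ obstruction have a common origin. The shadow moves the singularity of the original OPE to new exponents, and it produces no pole multiplying the shadow operator. For the energy-momentum tensor, no other linear kernel on the real plane restores that pole.

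Our results rest on the tree-level action (3) and on the ordering of soft limits proposed in [10]. They do not address loop corrections or the cubic and higher parts of the charges. They also leave open an energy-momentum tensor that is non-linear in the fields or involves the Goldstone modes.

## Appendix A: Closed form of $X_s\,S[O_\Delta]$

### 1. Derivation of (9)

Since $y^n\partial^n=(\theta)_n$ and $2h+p-1=p-a$, Vandermonde's identity turns the sum in (3) into $(\theta+p-a)_s\,\phi$.

As a distribution, $\theta\,\bar y^{-1}=2\pi y\,\delta^2(y)=0$. Also $y^p(\theta+p)=\theta\,y^p$. The right-hand side of (3) is therefore

$$
c_s\,(\theta-a)_s\left[\frac{y^p}{\bar y}\,\phi\right].
$$

By (7) and (6),

$$
S_{a,\bar a}\,(\theta-a)_s=(\theta)_s\,S_{a,\bar a}=y^s\partial^sS_{a,\bar a}=y^s\,S_{a+s,\bar a}\,,
$$

which proves (9).

### 2. Derivation of (10)

Define

$$
b=a+m,\qquad\sigma=\Re(b+\bar a)=2-2\Re\Delta+m,\qquad\Phi=S_{b,\bar a}[\phi/\bar y],\qquad g=S_{b,\bar a+1}\phi .
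$$

The stated range of $\Delta$ is $\sigma>-2$, where these kernels have no poles.

For $p=1$, we have $S_{a+s,\bar a}\,y=S_{b,\bar a}(\theta+1)=(\theta+b+1)S_{b,\bar a}$. For both values of $p$, Eq. (9) thus becomes

$$
X_s(z_1)\,S[O_\Delta](z_2)\sim c_s\,y^s\,(\theta+a+s)^p\,\Phi . \tag{A1}
$$

Since $(\bar\theta+1)(\phi/\bar y)=\bar\partial\phi$, Eq. (7) gives

$$
(\bar\theta+1+\bar a)\,\Phi=g . \tag{A2}
$$

The function $g$ is smooth. Because $\phi$ has compact support,

$$
\bar\partial^jg(z_3)=O(|w|^{-3-\sigma-j})\qquad(|w|\to\infty). \tag{A3}
$$

We claim that, for $y\ne0$,

$$
y^b\bar y^{\bar a+1}\,\Phi(z_2)=\int\frac{d^2z_3}{2\pi}\,\frac{w^b\bar w^{\bar a}}{z_{23}}\,g(z_3) . \tag{A4}
$$

This is a case of the operator star-triangle relation [17]. We prove it directly, to make sure that no homogeneous solution of (A2) is lost.

First let $-2<\sigma<-1$. By (A2), the two sides of (A4) have the same $\bar\partial$ derivative for $y\ne0$, so their difference is holomorphic on the punctured plane.

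The function $\Phi$ is bounded. Indeed, it is the convolution of a kernel of size $|y|^{-2-\sigma}$ with a compactly supported function of size $|y|^{-1}$, and $0<2+\sigma<1$. The left-hand side of (A4) is therefore bounded by $C|y|^{\sigma+1}$.

The right-hand side obeys the same bound, because $g$ is bounded and

$$
\int d^2w\,\frac{|w|^\sigma}{|y-w|}=C'|y|^{\sigma+1}
$$

converges in this strip. Since $-1<\sigma+1<0$, Cauchy's estimates on small and large circles force every Laurent coefficient of the difference to vanish.

Now fix $\phi$, $J$ and $y\neq0$. Both sides of (A4) are analytic in $\Delta$ on $\sigma>-2$. On the left this follows from the analyticity of the kernel. On the right, the integrand is $O(|w|^\sigma)$ at the origin and $O(|w|^{-4})$ at infinity, locally uniformly in $\Delta$. Hence (A4) holds on the whole half-plane.

Insert (A4) in (A1) and use

$$
y^s(\theta+a+s)^p\,y^{-b}=y^{p-a}(\theta+1)^p .
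$$

For $p=1$, write $\theta+1=\partial_2\,y$ and $y/z_{23}=1+w/z_{23}$. The term $1$ gives a convergent integral independent of $z_2$, which the derivative removes. We obtain (10) with $g$ in place of $\bar\partial^{1-m}\psi$.

It remains to identify $g$. We have $\psi=S_{b,\bar a+m}\phi$, so for $m\le1$ Eq. (6) gives $g=\bar\partial^{1-m}\psi$ directly. For $m\ge2$ it gives $\psi=\bar\partial^{m-1}g$. Repeated integration by parts then yields

$$
\bar\partial^jg(z_2)=\int\frac{d^2z_3}{2\pi}\,\frac{\bar z_{23}^{\,m-2-j}}{(m-2-j)!\;z_{23}}\,\psi(z_3),\qquad0\le j\le m-2 . \tag{A5}
$$

By (A3), the boundary terms on a circle of radius $R$ are $O(R^{-3-\sigma-j})$ and vanish as $R\to\infty$. The case $j=0$ of (A5) is $g=\bar\partial^{1-m}\psi$.

### 3. Derivation of (11)

Let $I_j=\bar\partial^{-1}\big[y^{a+s}\bar y^{\bar a+j}\,\bar\partial^jg\big]$, so that the integral in (10) is $I_0$. The function $G_j=y^{a+s}\bar y^{\bar a+j+1}\bar\partial^jg$ is $o(|y|^{-1})$ at the origin and $O(|y|^{p-2})$ at infinity. Hence $\bar\partial^{-1}\bar\partial G_j=G_j$, with no boundary terms. This reads

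$$
(\bar a+j+1)\,I_j+I_{j+1}=G_j .
$$

Iterating from $j=0$ to $j=m-2$ gives

$$
I_0=\sum_{j=0}^{m-2}\frac{(-1)^j\,G_j}{(\bar a+j+1)_{j+1}}+\frac{(-1)^{m-1}\,I_{m-1}}{(\bar a+m-1)_{m-1}}\,.
$$

Substituting (A5) in $G_j$, and $\bar\partial^{m-1}g=\psi$ in $I_{m-1}$, gives (11) and (12).

## Appendix B: Short-distance expansions

Let $A$ be smooth and compactly supported, and let $\beta-\bar\beta\in\mathbb Z$. We have

$$
S_{\beta,\bar\beta}=S_{\beta-1,\bar\beta}\,\partial,\qquad\partial\,\frac A{\bar y}=2\pi A(z_1)\,\delta^2(y)+\frac{\partial A}{\bar y}\,.
$$

Using these relations $M$ times gives the exact identity

$$
S_{\beta,\bar\beta}\!\left[\frac A{\bar y}\right]=2\pi\sum_{j=0}^{M-1}k_{\beta-1-j,\bar\beta}(y)\,\partial^jA(z_1)+\int d^2w\;k_{\beta-M,\bar\beta}(y-w)\,\frac{\partial^MA(z_1+w)}{\bar w}\,. \tag{B1}
$$

It remains true at poles of the kernels if each is replaced by the constant term of its Laurent expansion, since taking that term commutes with $\partial$.

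For $M>N+2+\Re(\beta+\bar\beta)$, the kernel in the last term is of class $C^N$. Since $1/\bar w$ is locally integrable, the remainder is then $C^N$ in $(z_1,z_2)$. This also holds if $A$ depends smoothly on $z_1$.

**Eqs. (13) and (14).** Apply (B1) to (9), with $(\beta,\bar\beta)=(a+s,\bar a)$ and $A=y^p\phi$. The derivatives of $A$ of order below $p$ vanish at $z_1$, and $\partial^{j+p}A(z_1)=(j+1)^p\,\partial^j\phi(z_1)$. This gives (13). The second form of (5), with $e^{i\pi\bar a}=e^{i\pi a}$ for integer $J$, gives (14).

**Eq. (15).** Apply (B1) to $\Phi$. By the mirror of (6), the operator $\bar\theta+1+\bar a$ annihilates every term of the sum. The remainder therefore satisfies (A2), and its Taylor coefficient of $y^i\bar y^j$ is

$$
\frac{\partial^i\bar\partial^jg(z_1)}{i!\,j!\,(j+1+\bar a)}\,.
$$

Inserting this in (A1) gives (15).

**Eq. (17).** Cut off (16) near $z_1$ and apply (B1) with $(\beta,\bar\beta)=(a,\bar a)$. The $j$-th term has the coefficient

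$$
\gamma\,(j+1)^p\,B(\Delta_1-1,2h+p+j)\,\frac{e^{i\pi a}\,\Gamma(2-2\bar h)}{\Gamma(2h+p+j)}=\gamma\,\Gamma(\Delta_1-1)\,\frac{(j+1)^p\,e^{i\pi a}\,\Gamma(2-2\bar h)}{\Gamma(2h+\Delta_1+p-1+j)}\,,
$$

as claimed.

**Eq. (20).** Apply the mirror of (B1) to the two terms of (19). This gives

$$
T(z_1)\,S[O](z_2)\simeq-2\pi c_T\sum_{j\ge0}\Big[h\,k_{a+1,\bar a-1-j}(y)\,\bar\partial^jO(z_1)+(1-h)\,k_{a,\bar a-1-j}(y)\,\partial\bar\partial^jO(z_1)\Big].
$$

Substituting the first form of (5) and using $1+a=2(1-h)$ gives (20).

## Appendix C: Locality

### 1. Local charges

Suppose that $S_{a,\bar a}P_\tau=\tilde P\,S_{a+m,\bar a+m}$ for a differential operator $\tilde P$. Fix $z_2$, compare the integral kernels at $v=z_{23}\ne0$, and multiply by $v^{1+a+s}\bar v^{1+\bar a}$. The result has the form

$$
\sum_{n=0}^sb_n\,v^n\,\partial^n\tau(z_3)=\sum_{i,j\ge0}d_{ij}(z_2)\,v^{p-i}\,\bar v^{-m-j}, \tag{C1}
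$$

where the $b_n$ are constants and the sum on the right is finite. The coefficient $b_0$ comes from the term $\tau\,\partial^s$ in (18), and it is non-zero for $\Delta\notin\mathbb Z$.

The left-hand side is smooth at $v=0$. By Taylor's theorem, a Laurent polynomial in $v,\bar v$ that extends smoothly is a polynomial. Both sides are therefore polynomials of degree at most $p$ in $v$ and at most $-m$ in $\bar v$. There are three cases.

- If $m>0$, both sides vanish. Setting $v=0$ gives $\tau(z_2)=0$ for every $z_2$.
- If $s=0$, then $\tau$ has degree at most $p$ in each of $z$ and $\bar z$.
- If $s=p=1$, the left-hand side is proportional to $2\tau+v\,\partial\tau$. This must be holomorphic and affine in $z_3$ for every $z_2$. Subtracting two values of $z_2$ shows that $\partial\tau$ is holomorphic and affine. Hence $\tau$ is a holomorphic polynomial of degree at most two.

Conversely, constants commute with $S$, and Lorentz generators act locally because $S[O_\Delta]$ is a global primary. Translations act locally by

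$$
S_{a,\bar a}=\partial\,S_{a-1,\bar a},\qquad S_{a,\bar a}\,z=(z\partial+a)\,S_{a-1,\bar a}
$$

and their mirrors.

### 2. $T\,T'$

The product $T(z_1)T'(z_2)$ is a well-defined distribution in $z_1$, because (19) smeared in $z_1$ maps test functions to test functions.

Finitely many moments of the news can be chosen independently, and the two helicities are separated by multiplying the news by a phase. It is therefore enough to treat a single term $T'=\lambda(O)$, with $O$ an arbitrary test function. The soft gravitons have $h=-(1+s)/2$ or $h=(3-s)/2$, so $h\ne2$.

Suppose $O$ vanishes on a disc around $z_2$. For $z_1$ in that disc, the right-hand side of (19) is a test function that depends holomorphically on $z_1$. The product is then bounded as $z_1\to z_2$, and (24) forces $\lambda(O)=0$.

Thus $\lambda$ is supported at $z_2$, and it is a finite sum of derivatives,

$$
\lambda(O)=\sum_{l=0}^{n}\partial^l\,Q_l(\bar\partial)\,O(z_2)\,,
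$$

with polynomials $Q_l$. If $\lambda\ne0$, we may assume $Q_n\ne0$. For $y\ne0$, the product is a polynomial in $1/y$.

If $h\ne0$, its highest pole is

$$
c_T\,h\,(-1)^n(n+1)!\;y^{-n-2}\,Q_n(\bar\partial)O(z_2) .
$$

Eq. (24) then requires $n=0$ and $h=2$, a contradiction.

If $h=0$, the highest pole is

$$
-c_T\,(-1)^n\,n!\;y^{-n-1}\,\partial Q_n(\bar\partial)O(z_2) ,
$$

so $n\le1$. Comparing the double poles gives $\partial Q_1O=2(\partial Q_1O+Q_0O)$ at $z_2$ for all $O$. Hence $Q_0=Q_1=0$, again a contradiction. Therefore $T'=0$.
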